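\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\mathbf{rad}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Random unitary pencils by dominated convergence]{Determinants of Random Unitary Pencils by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limit formula for averaged determinants of random unitary pencils, obtained by Jury and Roman for triangular coefficients and by Jury, van Rensburg and Roman in general. We rewrite the Haar integral as an integral over a space of fixed dimension and apply dominated convergence. The argument covers all matrix coefficients of outer spectral radius less than one. It uses only linear algebra, Gaussian integrals, and the description of the commutant of $U^{\otimes n}$.
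\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\cU=(U_1,\dots,U_g)$ be independent Haar distributed elements of the unitary group $U(d)$, and write $d\cU$ for their joint law. A tuple $\cX=(X_1,\dots,X_g)$ of $k\times k$ complex matrices determines the {\it random unitary pencil}
\[
L_\cX(\cU):=I_k\otimes I_d+\sum_{j=1}^g X_j\otimes U_j .
\]
Given a second tuple $\cY$ of $k'\times k'$ matrices, we study the correlation
\[
F_d(\cX,\cY):=\int_{U(d)^g}\det L_\cX(\cU)\,\overline{\det L_\cY(\cU)}\,d\cU .
\]
For $g=1$ this is an average of a product of characteristic polynomials, and its limit as $d\to\infty$ is given by the Strong Szeg\H{o} Limit Theorem. For general $g$ the size of $\cX$ is measured by its {\it outer spectral radius} $\rad(\cX)$, the square root of the spectral radius of $\sum_j X_j\otimes\overline{X_j}$. (The bar conjugates each entry.) Our purpose is to give a simple proof of the following theorem.

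\begin{thm}\label{thm:limit}
If $\rad(\cX)<1$ and $\rad(\cY)<1$, then
\[
\lim_{d\to\infty}F_d(\cX,\cY)=\det\Big(I_k\otimes I_{k'}-\sum_{j=1}^g X_j\otimes\overline{Y_j}\Big)^{-1}.
\]
\end{thm}

Jury and Roman conjectured this statement. The main theorem of their paper \cite[Theorem 1.3]{JR} is the case in which all the $X_j$ and $Y_j$ are upper triangular. The general case was then proved by Jury, van Rensburg and Roman \cite[Theorem 1.6]{JvRR}. Triangularity plays no role in our proof.

We start from an exact formula. Let $M$ be the space of complex $k\times k'$ matrices, with Lebesgue measure $dZ$, and put
\[
m:=k+k',\qquad D(Z):=\det(I+Z^*Z)=\det(I+ZZ^*).
\]
Let $\mu_d$ be the probability measure on $M$ proportional to $D(Z)^{-d-m}\,dZ$, and $\mu_d^g$ its $g$-fold product. Define linear maps $S,T:M^g\to M$ by
\begin{equation}\label{eqn:ST}
S(\cZ):=\sum_{j=1}^g X_jZ_j,\qquad T(\cZ):=\sum_{j=1}^g Z_jY_j,\qquad \cZ=(Z_1,\dots,Z_g).
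\end{equation}

\begin{thm}\label{thm:exact}
For all tuples $\cX,\cY$ and all $d\geq1$,
\begin{equation}\label{eqn:exact}
F_d(\cX,\cY)=\int_{M^g}\det\big(I_k+S(\cZ)T(\cZ)^*\big)^d\,d\mu_d^g(\cZ).
\end{equation}
\end{thm}

The scalar formula of Jury and Roman \cite[Theorem 1.1]{JR} is the binomial expansion of (\ref{eqn:exact}). In multi-index notation it reads as follows.

\begin{cor}\label{cor:scalar}
For $x,y\in\C^g$ and $d\geq 1$,
\[
F_d(x,y)=\sum_{n=0}^d\binom dn\sum_{|\alpha|=n}\binom n\alpha^2x^\alpha\,\overline{y^\alpha}\,\prod_{j=1}^g\binom d{\alpha_j}^{-1}.
\]
\end{cor}

Their moment bound \cite[Proposition 1.6]{JR} is the case $k=1$ of a comparison with a single unitary.

\begin{cor}\label{cor:moments}
If $\rad(\cX)\leq r<1$ and $p,d\geq1$ are integers, then
\begin{equation}\label{eqn:moments}
\int_{U(d)^g}|\det L_\cX(\cU)|^{2p}\,d\cU\leq\Big(\int_{U(d)}|\det(I+rU)|^{2kp}\,dU\Big)^g,
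\end{equation}
and the right side is bounded independently of $d$.
\end{cor}

\subsection{Discussion and overview of the proofs}

Both earlier proofs have three stages: identify the limit formally or for small coefficients, bound $F_d$ uniformly in $d$, and apply Montel's theorem. In \cite{JR} the first stage rests on the asymptotic orthogonality of products of traces \cite{MSS,Radulescu}. The second uses character expansions and an extremal problem for content polynomials over triples of partitions with nonzero Littlewood--Richardson coefficient. In \cite{JvRR} the first stage rests on second order freeness \cite{MSS}. The second combines concentration of measure \cite{MM}, an estimate of Parraud from the theory of strong convergence \cite{Parraud}, and a spectral radius formula for free Haar unitaries.

None of these tools is needed here. On the right side of (\ref{eqn:exact}) the size $d$ is only an exponent. After the scaling $\cZ\mapsto\cZ/\sqrt d$ the integrand tends to a Gaussian, whose integral is the reciprocal determinant in Theorem~\ref{thm:limit}. A dominating function comes from the inequality $\det(I+P+Q)\leq\det(I+P)\det(I+Q)$ for positive semidefinite matrices.

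The mechanism behind Theorem~\ref{thm:exact} is known. Proposition~\ref{prop:cft} below is Zirnbauer's fermionic {\it color-flavor transformation} \cite{Z96,Z21}, written without anticommuting variables, and the idea of proving it by computing one projection in two ways is also his. Its two ingredients are a reproducing formula of Berezin \cite{Berezin} and a form of skew Howe duality \cite{Howe}. We prove both. Fyodorov and Khoruzhenko \cite{FK1,FK2} used the measures $\mu_d$ to obtain formulas like (\ref{eqn:exact}) for one unitary, and pointed out the link with Berezin's formula. Applying the transformation once for each independent factor is a familiar device in physics; see for example \cite{GA}.

What we add is the application to pencils, and in particular the bound of Lemma~\ref{lem:inequality}. In (\ref{eqn:ST}) we have arranged for $\cX$ to act on the left and $\cY$ on the right. If $\cX$ is normalized to be a {\it row} contraction and $\cY$ a {\it column} contraction, the integrand is then dominated by a product of $g$ one-variable integrands. The hypothesis on the outer spectral radii is exactly what allows these two normalizations.

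\subsection{Reader's guide}

Section~\ref{sec:background} collects the standard facts that we use. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and Corollary~\ref{cor:scalar} in Section~\ref{sec:scalar}. Section~\ref{sec:limit}, which does not depend on Section~\ref{sec:scalar}, proves Theorem~\ref{thm:limit} and Corollary~\ref{cor:moments}. Section~\ref{sec:remarks} comments on constants and on the scope of the method.

\section{Background}\label{sec:background}

Spaces of matrices carry the inner product $\langle A,B\rangle=\tr(AB^*)$, and $M^g$ carries the direct sum inner product. We use the identity $\det(I+AB)=\det(I+BA)$ freely, also for rectangular $A$ and $B$.

\subsection{Exterior Algebra}

For a rectangular matrix $A$, let $\Lambda(A)=\bigoplus_{n\geq0}\Lambda^n(A)$ be the induced map of exterior algebras. In the standard bases, its entry $\Lambda(A)_{ab}$ is the minor of $A$ with row set $a$ and column set $b$. The empty minor is $1$, and the entry is $0$ if $|a|\neq|b|$. We have $\Lambda(AB)=\Lambda(A)\Lambda(B)$ and $\Lambda(A^*)=\Lambda(A)^*$, and $\tr\Lambda(A)=\det(I+A)$ for square $A$. Hence
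\begin{equation}\label{eqn:gram}
\langle\Lambda(A),\Lambda(B)\rangle=\det(I+AB^*).
\end{equation}
Minors of a block diagonal matrix factor. If $a_j$ and $b_j$ are the parts of $a$ and $b$ in the $j^{th}$ block, then
\begin{equation}\label{eqn:blocks}
\Lambda(A_1\oplus\cdots\oplus A_g)_{ab}=\prod_{j=1}^g\Lambda(A_j)_{a_jb_j}.
\end{equation}
The blocks may be rectangular; both sides vanish unless $|a_j|=|b_j|$ for every $j$.

\subsection{Representations}\label{sec:representations}

We need three textbook facts.
\begin{enumerate}
\item[(R1)] The Haar average of a finite-dimensional unitary representation of a compact group is the orthogonal projection onto its fixed vectors.
\item[(R2)] An operator on $(\C^d)^{\otimes n}$ which commutes with $U^{\otimes n}$ for all $U\in U(d)$ is a linear combination of permutations of the tensor factors (Schur's theorem; see \cite{Weyl}).
\item[(R3)] The symmetric tensors in $M^{\otimes n}$ are spanned by the powers $Z^{\otimes n}$, $Z\in M$.
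\end{enumerate}

\subsection{Tools from matrix analysis}

If $K$ is an operator on $\C^N$ with $\|K\|<1$, then
\begin{equation}\label{eqn:gaussian}
\int_{\C^N}e^{\langle Kz,z\rangle-\|z\|^2}\,dz=\pi^N\det(I-K)^{-1}.
\end{equation}
For Hermitian $K$ this follows by diagonalizing. The general case follows because both sides are holomorphic in $K$.

The determinant is monotone on positive semidefinite matrices. For $P,Q\geq0$ this gives
\begin{equation}\label{eqn:submult}
\frac{\det(I+P+Q)}{\det(I+P)}=\det\big(I+Q^{1/2}(I+P)^{-1}Q^{1/2}\big)\leq\det(I+Q).
\end{equation}

In the basis of matrix units, the map $Z\mapsto XZY^*$ has matrix $X\otimes\overline Y$. This leads to the following Rota-type lemma (see \cite{Popescu}), whose usual proof we recall.

\begin{lem}\label{lem:rota}
If $\rad(\cX)<r$, then $\cX$ is jointly similar to a tuple $\cX'$ with $\sum_jX_j'X_j'^*\leq r^2I$, and also to a tuple $\cX''$ with $\sum_jX_j''^*X_j''\leq r^2I$.
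\end{lem}

\begin{proof}
The positive map $\Phi(A)=r^{-2}\sum_jX_jAX_j^*$ has spectral radius less than $1$. Thus $P=\sum_{n\geq0}\Phi^n(I)$ converges, $P\geq I$, and $\Phi(P)\leq P$. Take $X_j'=P^{-1/2}X_jP^{1/2}$. For the second claim, apply the first to $(X_1^*,\dots,X_g^*)$, which has the same outer spectral radius, and take adjoints.
\end{proof}

\section{The exact formula}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. We first describe $\mu_d$ in terms of Gaussian matrices. Let $G$ and $H$ be random matrices of sizes $k'\times k'$ and $k\times k'$, all of whose entries are independent standard complex Gaussians.

\begin{lem}\label{lem:measure}
For every integer $d\geq0$ the function $D^{-d-m}$ is integrable on $M$, and for measurable $f\geq0$,
\[
\int_M f\,d\mu_d=\frac{\E\big[\,|\det G|^{2d}f(HG^{-1})\big]}{\E\,|\det G|^{2d}}.
\]
\end{lem}

\begin{proof}
Substitute $H=ZG$, so that $dH=|\det G|^{2k}\,dZ$. Up to a constant factor, the numerator becomes
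\[
\int_M f(Z)\int|\det G|^{2d+2k}\,e^{-\tr G^*(I+Z^*Z)G}\,dG\,dZ .
\]
Now substitute $G=(I+Z^*Z)^{-1/2}G'$, so that $dG=D(Z)^{-k'}dG'$. The inner integral becomes a positive constant times $D(Z)^{-d-k-k'}$. Taking $f=1$ gives both the integrability and the normalization.
\end{proof}

Fix $d\geq1$. For $U\in U(d)$ and $Z\in M$ put
\[
\rho(U):=\Lambda(I_k\otimes U),\qquad\rho'(U):=\Lambda(I_{k'}\otimes U),\qquad v_Z:=\Lambda(Z\otimes I_d).
\]
Then $\rho$ and $\rho'$ are unitary representations of $U(d)$. Let $\cH$ be the space of linear maps $R:\Lambda(\C^{k'}\otimes\C^d)\to\Lambda(\C^k\otimes\C^d)$ such that $\rho(U)R=R\rho'(U)$ for all $U$.

\begin{lem}\label{lem:span}
The space $\cH$ is the linear span of $\{v_Z:Z\in M\}$.
\end{lem}

\begin{proof}
Each $v_Z$ lies in $\cH$, since $\rho(U)v_Z=\Lambda(Z\otimes U)=v_Z\rho'(U)$. Conversely, let $R\in\cH$. Taking $U$ scalar shows that $R$ preserves degree, so we may assume that $R$ is supported in a single degree $n$.

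Identify $\Lambda^n(\C^k\otimes\C^d)$ with the range of the projection
\[
\Pi=\frac1{n!}\sum_{\sigma}\sgn(\sigma)\,\sigma\otimes\sigma\qquad\text{on }(\C^k)^{\otimes n}\otimes(\C^d)^{\otimes n},
\]
where $\sigma$ runs over the permutations of $n$ tensor factors. Define $\Pi'$ in the same way for $k'$. Then $R=\Pi R\Pi'$ is a $k^n\times(k')^n$ block matrix whose blocks commute with every $U^{\otimes n}$. By (R2), $R=\sum_\sigma C_\sigma\otimes\sigma$ with $C_\sigma\in M^{\otimes n}$. Since
\[
(C_\sigma\otimes\sigma)\Pi'=\sgn(\sigma)\,(C_\sigma\sigma^{-1}\otimes I)\Pi',
\]
we have $R=\Pi(C\otimes I)\Pi'$ for a single $C\in M^{\otimes n}$. This expression does not change when $C$ is replaced by $\sigma C\sigma^{-1}$, so after averaging we may take $C$ to be a symmetric tensor. By (R3), $R$ is a linear combination of the maps $\Pi(Z^{\otimes n}\otimes I)\Pi'=\Lambda^n(Z\otimes I_d)$. Each of these lies in the span, being the coefficient of $t^n$ in the polynomial $t\mapsto v_{tZ}$.
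\end{proof}

\begin{prop}\label{prop:cft}
For every linear map $R:\Lambda(\C^{k'}\otimes\C^d)\to\Lambda(\C^k\otimes\C^d)$,
\begin{equation}\label{eqn:cft}
\int_{U(d)}\rho(U)R\rho'(U)^*\,dU=\int_M\langle R,v_Z\rangle\,v_Z\,d\mu_d(Z).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{eqn:gram}) we have $\langle v_A,v_B\rangle=\det(I+AB^*)^d$ for $A,B\in M$. In particular $\|v_Z\|^2=D(Z)^d$, which is $\mu_d$-integrable because $D^{-m}$ is Lebesgue integrable. So the right side of (\ref{eqn:cft}) converges absolutely. Call it $\Psi(R)$.

By (R1), the left side is the orthogonal projection of $R$ onto $\cH$. The linear map $\Psi$ vanishes on $\cH^\perp$ and takes values in $\cH$. By Lemma~\ref{lem:span} it therefore suffices to show that
\[
\langle\Psi(v_A),v_B\rangle=\langle v_A,v_B\rangle\qquad\text{for all }A,B\in M.
\]
(This is Berezin's formula.) Both sides are polynomials in the entries of $A$ and $\overline B$, and such a polynomial is determined by its values for $A=B$. In that case Lemma~\ref{lem:measure} gives
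\[
\langle\Psi(v_A),v_A\rangle=\int_M|\det(I+A^*Z)|^{2d}\,d\mu_d(Z)=\frac{\E\,|\det(G+A^*H)|^{2d}}{\E\,|\det G|^{2d}} .
\]
The columns of $G+A^*H$ are independent complex Gaussian vectors with covariance $I+A^*A$. So this matrix has the same law as $(I+A^*A)^{1/2}G$, and the quotient equals $D(A)^d=\langle v_A,v_A\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Taking $R$ to be the $(b,e)$ matrix unit in (\ref{eqn:cft}) and reading off the $(a,c)$ entry, we get
\[
\int\rho(U)_{ab}\,\overline{\rho'(U)_{ce}}\,dU=\int(v_Z)_{ac}\,\overline{(v_Z)_{be}}\,d\mu_d(Z).
\]
Put $V=\bigoplus_jI_k\otimes U_j$, $V'=\bigoplus_jI_{k'}\otimes U_j$ and $W=\bigoplus_jZ_j\otimes I_d$. By (\ref{eqn:blocks}) and independence, multiplying $g$ such identities gives
\[
\int\Lambda(V)_{ab}\,\overline{\Lambda(V')_{ce}}\,d\cU=\int\Lambda(W)_{ac}\,\overline{\Lambda(W)_{be}}\,d\mu_d^g(\cZ)
\]
for all index sets $a,b,c,e$. Let $A$ and $B$ be matrices of the same sizes as $V$ and $V'$. Multiply by $\Lambda(A)_{ba}\overline{\Lambda(B)_{ec}}$ and sum over $a,b,c,e$. The integrands become $\tr\Lambda(AV)\,\overline{\tr\Lambda(V'B)}$ and $\tr\Lambda(AWB^*W^*)$, so
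\begin{equation}\label{eqn:AB}
\int\det(I+AV)\,\overline{\det(I+V'B)}\,d\cU=\int\det(I+AWB^*W^*)\,d\mu_d^g(\cZ).
\end{equation}
Choose $A$ and $B$ to be the $g\times g$ block matrices with $(i,j)$ blocks $X_j\otimes I_d$ and $Y_i\otimes I_d$ respectively. The $(i,j)$ blocks of $AV$, $V'B$ and $AWB^*W^*$ are then
\[
X_j\otimes U_j,\qquad Y_i\otimes U_i,\qquad S(\cZ)(Z_jY_j)^*\otimes I_d .
\]
If a block matrix $N$ has $(i,j)$ block $N_j$ for all $i,j$, or $N_i$ for all $i,j$, then $N$ is a block column times a block row, and so $\det(I+N)=\det(I+\sum_jN_j)$. Applying this to the three determinants turns (\ref{eqn:AB}) into (\ref{eqn:exact}).
\end{proof}

\section{Pencils with scalar coefficients}\label{sec:scalar}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
For $k=k'=1$ the measure $\mu_d$ has density $\frac{d+1}\pi(1+|z|^2)^{-d-2}$ on $\C$. The monomials $1,z,\dots,z^d$ are orthogonal by rotation invariance, and
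\[
\int|z|^{2n}\,d\mu_d=(d+1)\int_0^\infty\frac{s^n\,ds}{(1+s)^{d+2}}=\binom dn^{-1},\qquad0\leq n\leq d.
\]
The integrand in (\ref{eqn:exact}) is $\sum_{n=0}^d\binom dn(\sum_jx_jz_j)^n\,\overline{(\sum_jy_jz_j)^n}$. Expand both powers by the multinomial theorem and integrate term by term.
\end{proof}

\section{Matrix coefficients and higher moments}\label{sec:limit}

The following bound separates the variables in (\ref{eqn:exact}).

\begin{lem}\label{lem:inequality}
Suppose that $r\geq0$ and
\begin{equation}\label{eqn:normalization}
\sum_{j=1}^gX_jX_j^*\leq r^2I,\qquad\sum_{j=1}^gY_j^*Y_j\leq r^2I.
\end{equation}
Then the maps $S,T:M^g\to M$ have norm at most $r$, and for all $\cZ\in M^g$,
\[
\big|\det\big(I+S(\cZ)T(\cZ)^*\big)\big|\leq\prod_{j=1}^gD(rZ_j).
\]
\end{lem}

\begin{proof}
The block row formed by the $X_j$ and the block column formed by the $Y_j$ have operator norm at most $r$. Hence
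\[
S(\cZ)^*S(\cZ)\leq r^2\sum_jZ_j^*Z_j,\qquad T(\cZ)T(\cZ)^*\leq r^2\sum_jZ_jZ_j^*.
\]
Taking traces proves the first claim. By monotonicity of the determinant and (\ref{eqn:submult}), both $D(S(\cZ))$ and $D(T(\cZ))$ are at most $\prod_jD(rZ_j)$. Finally, (\ref{eqn:gram}) and the Cauchy--Schwarz inequality give $|\det(I+AB^*)|^2\leq D(A)D(B)$ for all $A,B\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Choose $r<1$ larger than $\rad(\cX)$ and $\rad(\cY)$. Neither $F_d(\cX,\cY)$ nor the claimed limit changes when $\cX$ or $\cY$ is replaced by a jointly similar tuple. So by Lemma~\ref{lem:rota} we may assume (\ref{eqn:normalization}). Replacing $\cZ$ by $\cZ/\sqrt d$ in (\ref{eqn:exact}), we obtain
\[
F_d(\cX,\cY)=\frac1{b_d}\int_{M^g}f_d(\cZ)\,d\cZ,
\]
where
\[
f_d(\cZ):=\det\Big(I+\frac{S(\cZ)T(\cZ)^*}d\Big)^d\,\prod_{j=1}^g\det\Big(I+\frac{Z_j^*Z_j}d\Big)^{-d-m}
\]
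and $b_d$ is the value of the same integral when $\cX$ and $\cY$ are zero. As $d\to\infty$,
\[
f_d(\cZ)\longrightarrow\exp\big(\langle S(\cZ),T(\cZ)\rangle-\|\cZ\|^2\big)\qquad\text{for every }\cZ.
\]

We now find a dominating function. Lemma~\ref{lem:inequality}, applied to $\cZ/\sqrt d$, gives
\[
|f_d(\cZ)|\leq\prod_s\Big[\frac{d+s}d\Big(\frac{d+s}{d+r^2s}\Big)^{d/m}\Big]^{-m},
\]
where $s$ runs over the eigenvalues of all the $Z_j^*Z_j$, with multiplicity. Put $\varepsilon=\sqrt{(1-r^2)/m}$. For $d\geq m$, Bernoulli's inequality shows that the expression in square brackets is at least
\[
\frac{d+s}d\Big(1+\frac dm\cdot\frac{(1-r^2)s}{d+r^2s}\Big)\geq1+\varepsilon^2s .
\]
Thus $|f_d(\cZ)|\leq\prod_jD(\varepsilon Z_j)^{-m}$ for all $d\geq m$. This function is integrable by the case $d=0$ of Lemma~\ref{lem:measure}.

Let $T^\dagger:M\to M^g$ be the adjoint of $T$, so that $T^\dagger(Z)=(ZY_1^*,\dots,ZY_g^*)$ and $\|T^\dagger S\|\leq r^2<1$. By dominated convergence and (\ref{eqn:gaussian}),
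\[
\int_{M^g}f_d(\cZ)\,d\cZ\longrightarrow\pi^{gkk'}\det(I-T^\dagger S)^{-1}=\pi^{gkk'}\det(I-ST^\dagger)^{-1}.
\]
The case of zero coefficients gives $b_d\to\pi^{gkk'}$. Hence $F_d(\cX,\cY)\to\det(I-ST^\dagger)^{-1}$. Since $ST^\dagger$ is the map $Z\mapsto\sum_jX_jZY_j^*$, whose matrix is $\sum_jX_j\otimes\overline{Y_j}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Replacing each $X_j$ by $I_p\otimes X_j$ preserves the outer spectral radius and reduces the claim to $p=1$. The right side of (\ref{eqn:moments}) is continuous in $r$, so we may also assume $\rad(\cX)<r$. Take $\cX'$ and $\cX''$ from Lemma~\ref{lem:rota}. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:inequality},
\[
F_d(\cX,\cX)=F_d(\cX',\cX'')\leq\Big(\int_MD(rZ)^d\,d\mu_d(Z)\Big)^g.
\]
By Theorem~\ref{thm:exact} with $g=1$ and $X_1=Y_1=rI_k$, the last integral equals $\int_{U(d)}|\det(I+rU)|^{2k}\,dU$. This converges to $(1-r^2)^{-k^2}$ by Theorem~\ref{thm:limit}, and so is bounded in $d$.
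\end{proof}

\section{Further discussion and remarks}\label{sec:remarks}

\subsection{An explicit constant}

As in \cite{BG}, the dual Cauchy identity and the orthogonality of Schur functions give
\[
\int_{U(d)}|\det(I+rU)|^{2k}\,dU=\sum_{\lambda:\ \lambda_1\leq d}s_\lambda(rI_k)^2 .
\]
This is nondecreasing in $d$, so it is at most its limit. The right side of (\ref{eqn:moments}) is therefore at most $(1-r^2)^{-gk^2p^2}$ for every $d$.

\subsection{Scope of the method}

Formula (\ref{eqn:exact}) is unchanged by $(\cX,\cY)\mapsto(t\cX,t^{-1}\cY)$ for $t>0$, and so is the limit in Theorem~\ref{thm:limit}. That theorem thus holds whenever $\rad(\cX)\,\rad(\cY)<1$.

The paper \cite{JvRR} also treats quotients of determinants, and exponentials of traces of functions on the free group. Our argument relies on the expansion of a determinant in minors, and we make no claim to recover those results.

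\end{document}
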